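\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
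\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}

\title[Zarhin's conjecture for abelian fivefolds]
{Frobenius slopes, quaternion multiplication and Zarhin's conjecture for abelian fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Zarhin's minuscule weights conjecture for abelian fivefolds over finitely generated fields of characteristic $p$. The conjecture was proved by Broe--Jiang in dimension at most four, while B\"ultel gave counterexamples in dimension six. We show that it fails for a fivefold if and only if the geometric endomorphism algebra is a quaternion algebra over $\Q$; the connected monodromy group is then a form of $\G_m\times\SO_5$, and the $p$-rank is four. Such fivefolds exist for every $p$ by a construction of Oort--van der Put. Hence five is the least dimension of a counterexample in every positive characteristic.
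\end{abstract}

\maketitle

\section{Introduction}

In \cite[Conjecture 0.4.2]{Z85}, Zarhin conjectured that the simple factors of the $\ell$-adic monodromy group of an abelian variety over a finitely generated field are classical and act on the Tate module through minuscule weights. Pink \cite[Corollary 5.11]{P} proved this in characteristic zero. In characteristic $p$, Zarhin proved it for ordinary abelian varieties and in dimension at most two, and Broe and Jiang \cite{BJ} recently proved it in dimension at most four. On the other hand, the conjecture is false in characteristic $p$ in general, as B\"ultel showed \cite{B05}; he later found counterexamples of dimension six \cite{B22}. (See \cite[\S 1.1]{BJ} for this history and for further counterexamples, which arise from work of Katz.) This leaves dimension five open. Our aim here is to determine exactly which abelian fivefolds satisfy the conjecture. We proceed in four steps.
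\medskip

In chapter 2, we state the conjecture and list the representations of small dimension which could violate it.
\medskip

In chapter 3, we study the weights of the Tate module which are midpoints of two other weights. We choose one sufficiently general Frobenius element, so that $\Gal(\Qb/\Q)$ permutes the weights and preserves midpoints. The integrality of its Newton polygon then rules out several configurations of weights, in any dimension (Theorem \ref{excluded}). The use of the slopes of a general Frobenius element to constrain monodromy goes back to Serre \cite{Se81}, Zarhin \cite{Z85} and Pink \cite{P}.
\medskip

In chapter 4, we prove the main result (Theorem \ref{main}): an abelian variety of dimension at most five violates the conjecture if and only if it is a fivefold whose geometric endomorphism algebra is a quaternion algebra over $\Q$. In that case we compute the endomorphism algebra, the connected monodromy group and the $p$-rank. The part of this theorem concerning dimension at most four is due to Broe and Jiang, who use crystalline monodromy groups; our argument does not depend on theirs.
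\medskip

In chapter 5, we show that the exceptional case occurs over a global field of each positive characteristic (Theorem \ref{existence}). Fivefolds with quaternion multiplication were constructed by Oort and van der Put \cite{OP}, and we include a version of their construction. That these varieties violate Zarhin's conjecture is a short deduction, although it does not seem to have been recorded; most of our work goes into showing that there are no others.
\medskip

As a result, the theorems of Broe--Jiang and of Zarhin are both sharp in every positive characteristic: the conjecture holds for all abelian varieties of dimension $g$ exactly when $g\le 4$, and for each $g\ge5$ it has a counterexample of $p$-rank $g-1$ (Corollary \ref{sharp}).

\section{Monodromy groups and minuscule weights}

Let $K$ be a finitely generated field of characteristic $p>0$, let $\ell\ne p$ be a prime, and let $A$ be an abelian variety of dimension $g\ge1$ over $K$. Put
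\[
V:=V_\ell(A)\otimes_{\Q_\ell}\Qb_\ell,\qquad D:=\End(A_{\overline K})\otimes\Q .
\]
Let $G_\ell\subset\GL(V)$ be the Zariski closure of the image of the absolute Galois group of $K$. Let $G$ be its identity component and let $\fg$ be the Lie algebra of the derived group of $G$. The group $G$ does not change when $K$ is replaced by a finitely generated extension. A polarization of $A$ gives a symplectic form on $V$ for which $G\subset\GSp(V)$; we denote the multiplier by $\nu$. Thus $V\cong V^*\otimes\nu$. We write $B_{p,\infty}$ for the quaternion algebra over $\Q$ ramified exactly at $p$ and $\infty$.

\begin{theorem}[Tate \cite{T66}, Zarhin \cite{Z76}, Mori {\cite[XII.2.5]{MB}}]\label{isogeny}
The $G$-module $V$ is semisimple, and $\End_G(V)=D\otimes\Qb_\ell$. In particular $G$ is reductive.
\end{theorem}

\begin{definition}
A representation of a semisimple Lie algebra is called \emph{minuscule} if its restriction to each simple factor is a direct sum of irreducible representations, each of which has a single Weyl orbit of weights. Trivial summands are allowed.
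\end{definition}

\begin{conjecture}[Zarhin]\label{conj}
The simple factors of $\fg$ are of type $A$, $B$, $C$ or $D$, and the $\fg$-module $V$ is minuscule.
\end{conjecture}

\begin{remark}\label{reduction}
The nontrivial irreducible minuscule representations of exceptional Lie algebras have dimension $27$ or $56$. Hence for $g\le5$, Conjecture \ref{conj} says only that $V$ is minuscule. If $A'$ is an isogeny factor of $A_{\overline K}$, then $\fg$ surjects onto the corresponding Lie algebra for $A'$. Hence $V$ is minuscule if and only if the same is true for every simple isogeny factor of $A_{\overline K}$.
\end{remark}

\begin{lemma}\label{equal dimension}
If $A$ is geometrically simple, then all irreducible $G$-submodules of $V$ have the same dimension $m$. They are also irreducible under $\fg$.
\end{lemma}

\begin{proof}
The center $Z$ of $D$ is a field. The characteristic polynomials of its elements on $V$ have rational coefficients, so all embeddings $Z\to\Qb_\ell$ occur in $V$ with the same multiplicity. The algebra $D\otimes\Qb_\ell$ is a product of matrix algebras of equal size, indexed by these embeddings. The first claim now follows from Theorem \ref{isogeny}. The second holds because the center of $G$ acts by scalars on an irreducible module.
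\end{proof}

We denote by $S^n$ the irreducible representation of $\fsl_2$ of dimension $n+1$. Note that $S^2$ is the standard representation of $\fso_3$.

\begin{lemma}\label{list}
Let $U$ be a faithful irreducible representation of a semisimple Lie algebra $\fs$ over $\Qb_\ell$. Assume that $U$ is not minuscule.
\begin{itemize}
\item[(1)] If $\dim U\le5$, then $U$ is $S^2$, $S^3$, $S^4$ or the standard representation of $\fso_5$. If $\dim U$ is odd, then $U$ is orthogonal and has the weight zero with multiplicity one.
\item[(2)] If $U$ is symplectic and $\dim U\le10$, then either $U=S^n$ with $n\in\{3,5,7,9\}$, or $\fs=\fsl_2\times\fs'$ and $U=S^1\otimes U'$, where $U'$ is one of the representations of odd dimension in {\rm(1)}.
\end{itemize}
\end{lemma}

\begin{proof}
We use the tables of representations of simple Lie algebras \cite{MP}. The nontrivial irreducible ones of dimension at most $5$ are the $S^n$ with $n\le 4$, the standard representations of $\fsl_3$, $\fsl_4$, $\fsl_5$ and their duals, and the standard representations of $\fsp_4$ and $\fso_5$. The irreducible symplectic ones of dimension at most $10$ are the $S^n$ with $n\le 9$ odd and the standard representations of $\fsp_{2n}$ with $n\le5$. This proves both claims when $\fs$ is simple.

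If $\fs$ is not simple, then $U$ is an outer tensor product. Since $\dim U\le10$ and $\dim U\neq9$, one of the factors has dimension $2$, so $U=S^1\otimes U'$ with $2\le\dim U'\le5$. In case (1) this gives $S^1\otimes S^1$, which is minuscule. In case (2) the representation $U'$ is orthogonal and not minuscule, so by (1) it has odd dimension.
\end{proof}

\section{Frobenius elements and inner weights}

In this chapter $g$ is arbitrary. After enlarging $K$, we assume that $K$ is infinite, that $G_\ell=G$, and that all endomorphisms of $A_{\overline K}$ are defined over $K$. Choose a normal integral scheme $S$ of finite type over $\F_p$, with function field $K$, over which $A$ and its endomorphisms extend to an abelian scheme. For a closed point $x\in S$, let $A_x$ be the fiber. A Frobenius element at $x$ acts on $V$ with the same characteristic polynomial as the Frobenius endomorphism of $A_x$.

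Fix a maximal torus $T\subset G$ and let $\Omega\subset X^*(T)$ be the set of weights of $V$. We write characters additively. The \emph{multiplicity} of a subset of $\Omega$ is the sum of the dimensions of its weight spaces. The map $\omega\mapsto\nu-\omega$ permutes $\Omega$ and preserves multiplicities.

\begin{definition}
For $\omega\in\Omega$, put
\[
r(\omega):=\#\{(\omega_1,\omega_2)\in\Omega^2:\ \omega_1+\omega_2=2\omega\}.
\]
We call $\omega$ an \emph{inner weight} if $r(\omega)>1$, that is, if $\omega$ is the midpoint of two distinct weights.
\end{definition}

\begin{lemma}\label{general}
There are a closed point $x\in S$ and an element $t\in T(\Qb_\ell)$, conjugate in $G$ to a Frobenius element at $x$, with the following property: if $\omega_1,\dots,\omega_4\in\Omega$ and $\xi=\omega_1+\omega_2-\omega_3-\omega_4$ is nonzero, then $\xi(t)$ is not a root of unity.
\end{lemma}

\begin{proof}
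The eigenvalues of a Frobenius element generate a number field of degree at most $(2g)!$. Choose $n\ge1$ divisible by the order of every root of unity in every such field. The conditions $\xi^n\neq1$, for the finitely many $\xi$ in the statement, define a dense open subset of $T$. The conjugation map $G\times T\to G$ is dominant, so the conjugates of this subset contain a dense open subset of $G$. By the Chebotarev density theorem \cite[Theorem 7]{Se65}, the Frobenius elements are dense in the Galois image, hence Zariski dense in $G$. So one of them lies in that open subset.
\end{proof}

From now on we fix $x$ and $t$ as in Lemma \ref{general}, and we let $q=\nu(t)$ be the order of the residue field of $x$. Let $\Qb$ be the algebraic closure of $\Q$ in $\Qb_\ell$.

\begin{remark}\label{action}
By Lemma \ref{general}, the map $\omega\mapsto\omega(t)$ is a bijection from $\Omega$ onto the set of Frobenius eigenvalues of $A_x$, and it respects multiplicities. Through this bijection $\Gal(\Qb/\Q)$ acts on $\Omega$. By the same lemma, $\omega_1+\omega_2=2\omega$ if and only if $\omega_1(t)\omega_2(t)=\omega(t)^2$. Hence the function $r$ is invariant under $\Gal(\Qb/\Q)$.
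\end{remark}

\begin{definition}
Let $v$ be the valuation of $\Qb_p$ with $v(q)=1$. For an embedding $\iota:\Qb\to\Qb_p$, the \emph{slope} of $\omega\in\Omega$ is
\[
s_\iota(\omega):=v(\iota(\omega(t))).
\]
\end{definition}

Slopes respect all linear relations among the weights, and
\begin{equation}\label{symmetry}
s_\iota(\omega)+s_\iota(\nu-\omega)=1 .
\end{equation}
For fixed $\iota$, they are the slopes of the Newton polygon of $A_x$. Through $\iota$, the group $\Gal(\Qb_p/\Q_p)$ acts on $\Omega$, and $s_\iota$ is constant on its orbits.

\begin{lemma}\label{slopes}
The slopes have the following properties.
\begin{itemize}
\item[(1)] $0\le s_\iota(\omega)\le1$ for all $\iota$ and $\omega$.
\item[(2)] If $\omega\ne\omega'$, then $s_\iota(\omega)\ne s_\iota(\omega')$ for some $\iota$.
\item[(3)] If the $\Gal(\Qb_p/\Q_p)$-orbit of $\omega$ has multiplicity $\mu$, then $\mu\, s_\iota(\omega)\in\Z$.
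\end{itemize}
\end{lemma}

\begin{proof}
Both $\omega(t)$ and $q/\omega(t)$ are algebraic integers, which gives (1). It also shows that $\omega(t)/\omega'(t)$ is a unit away from $p$; by Weil's theorem this ratio has absolute value $1$ at all archimedean places. If (2) failed, the ratio would be a root of unity by Kronecker's theorem, contrary to Lemma \ref{general}.

For (3) we use \cite[Th\'eor\`eme 1]{T68}. Let $A_0$ be a simple abelian variety over $\F_q$ with Frobenius $\pi$. Then every conjugate of $\pi$ occurs as an eigenvalue with multiplicity equal to the index $d$ of the division algebra $\End(A_0)\otimes\Q$, and the invariant of this algebra at a place $w\mid p$ of $\Q(\pi)$ is
\[
[\Q(\pi)_w:\Q_p]\,\frac{w(\pi)}{w(q)}\pmod{\Z}.
\]
This invariant is killed by $d$. Summing over the simple factors of $A_x$ gives (3).
\end{proof}

\begin{proposition}\label{pair}
Let $\omega\in\Omega$ have multiplicity at most $2$, with $2\omega\ne\nu$. Assume that $\omega$ and $\nu-\omega$ are the only weights at which $r$ takes the value $r(\omega)$. Then $s_\iota(\omega)\in\{0,1\}$ for every $\iota$, and $\omega$ is not inner.
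\end{proposition}

\begin{proof}
Put $\omega':=\nu-\omega$. By Remark \ref{action}, the set $\{\omega,\omega'\}$ is stable under $\Gal(\Qb/\Q)$. Any two embeddings $\iota$ differ by an element of this group, so the set $\{s_\iota(\omega),s_\iota(\omega')\}$ does not depend on $\iota$. By Lemma \ref{slopes}(2) it has two elements. Hence, for every $\iota$, the weight $\omega$ is fixed by $\Gal(\Qb_p/\Q_p)$, and $s_\iota(\omega)\ne\frac12$ by \eqref{symmetry}. Lemma \ref{slopes}(3) gives $2s_\iota(\omega)\in\Z$, so $s_\iota(\omega)\in\{0,1\}$.

Suppose that $\omega_1+\omega_2=2\omega$. For each $\iota$, the numbers $s_\iota(\omega_1)$ and $s_\iota(\omega_2)$ lie in $[0,1]$, and their mean is an endpoint of this interval. So both equal $s_\iota(\omega)$. By Lemma \ref{slopes}(2), we get $\omega_1=\omega_2=\omega$.
\end{proof}

In what follows, arithmetic progressions are understood to have nonzero difference.

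\begin{theorem}\label{excluded}
None of the following situations can occur.
\begin{itemize}
\item[(1)] The set $\Omega$ is an arithmetic progression with $n\ge4$ terms, each of multiplicity at most $2$.
\item[(2)] We have $\Omega=(\omega+\Theta)\cup(\nu-\omega+\Theta)$, where $\{0\}\subsetneq\Theta=-\Theta$, the character $2\omega-\nu$ is not in the $\Q$-span of $\Theta$, and $\omega$ has multiplicity at most $2$.
\item[(3)] The set $\Omega$ contains an arithmetic progression with four terms, and the set of inner weights has multiplicity at most $4$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Write the progression as $\omega_0,\dots,\omega_{n-1}$. Then $\nu-\omega_i=\omega_{n-1-i}$ and
\[
r(\omega_i)=2\min(i,n-1-i)+1 .
\]
So $r$ takes the value $3$ exactly at the two distinct weights $\omega_1$ and $\nu-\omega_1$. This contradicts Proposition \ref{pair}.
\medskip

(2) Let $u\in\Theta$. Working modulo the $\Q$-span of $\Theta$, we see that two weights with sum $2(\omega+u)$ must both lie in $\omega+\Theta$. The same argument applies to $\nu-\omega+u$. Since $\Theta=-\Theta$, we obtain
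\[
r(\omega+u)=r(\nu-\omega+u)=\#\bigl(\Theta\cap(\Theta+2u)\bigr).
\]
A nonempty finite subset of a lattice is not invariant under a nonzero translation. So $r$ takes the value $\#\Theta>1$ exactly at $\omega$ and $\nu-\omega$. Again this contradicts Proposition \ref{pair}.
\medskip

(3) Let $\omega_0,\dots,\omega_3$ be the progression, and choose $\iota$ with $s_\iota(\omega_1)\ne s_\iota(\omega_2)$. The four slopes form an arithmetic progression in $[0,1]$, so $s_\iota(\omega_1)$ and $s_\iota(\omega_2)$ lie strictly between $0$ and $1$. The $\Gal(\Qb_p/\Q_p)$-orbits of $\omega_1$ and $\omega_2$ are disjoint and consist of inner weights. By Lemma \ref{slopes}(3), each has multiplicity at least $2$, with equality only if its slope is $\frac12$. As the two slopes differ, the inner weights have multiplicity at least $5$.
\end{proof}

\section{Abelian varieties of dimension at most five}

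We keep the notation and the assumptions on $K$ from chapter 3. If $U$ is an orthogonal space of odd dimension, then $\SO(U)$ contains no scalar other than $1$, so we may regard $\G_m\times\SO(U)$ as a subgroup of $\GL(U)$.

\begin{proposition}\label{orthogonal}
Assume that $A$ is geometrically simple, that $g\le5$, and that $V$ is not minuscule. Then $g\in\{3,5\}$ and $V\cong U\oplus U$, where $U$ is an orthogonal space of dimension $g$ and $G=\G_m\times\SO(U)$.
\end{proposition}

\begin{proof}
Let $U\subset V$ be an irreducible submodule which is not minuscule, and let $m$ be its dimension. Then $m\ge3$, and $m$ divides $2g\le10$ by Lemma \ref{equal dimension}. Hence either $m=2g$, or $m=g\in\{3,4,5\}$. We apply Lemma \ref{list} to the image of $\fg$ in $\End(U)$.
\medskip

\noindent\emph{Case 1: $m=2g$.} Here $V=U$ is symplectic. If $U=S^n$ with $n\ge3$, then we are in situation (1) of Theorem \ref{excluded}.

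Otherwise $U=S^1\otimes U'$, with $U'$ orthogonal of odd dimension, and $G$ acts through $\GL_2\times\SO(U')$. Let $\omega,\omega'$ be the weights of the first tensor factor, and let $\Theta$ be the set of weights of the second. The invariant symplectic form on $U$ is unique up to a scalar, so its multiplier is the determinant on $\GL_2$. Thus $\omega+\omega'=\nu$. The difference $\omega-\omega'$ is a root of the factor $\fsl_2$, whereas $\Theta$ lies in the span of the roots of the other factor. So we are in situation (2) of Theorem \ref{excluded}. Hence Case 1 does not occur.
\medskip

\noindent\emph{Case 2: $m=g=4$.} Here $U=S^3$, so $\Omega$ contains a progression with four terms, whose difference is a root. Write $V=U\oplus U'$ with $U'$ irreducible. We show that the inner weights have multiplicity at most $4$. The symplectic form is either zero or nondegenerate on $U$.

If it is zero, then $U'\cong U^*\otimes\nu$. As $S^3$ is self-dual, this gives $U'\cong U\otimes\eta$ for a character $\eta$ of $G$. If $\eta=0$, there are two inner weights, each of multiplicity $2$. If $\eta\ne0$, then $\eta$ is not in the span of the roots. So $\Omega$ consists of two progressions on distinct parallel lines, and there are four inner weights, each of multiplicity $1$.

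If the form is nondegenerate on $U$, we take $U'=U^\perp$. Then $U$ and $U'$ are both symplectic with multiplier $\nu$, and $U'$ is either $S^3$ or the standard representation of $\fsp_4$. If the same simple factor of $\fg$ acts on $U$ and $U'$, they have the same weights, and there are again two inner weights of multiplicity $2$. Otherwise, after subtracting $\nu/2$, the weights of $U$ and of $U'$ become nonzero vectors in two subspaces of $X^*(T)\otimes\Q$ which meet only in $0$. A relation $\omega_1+\omega_2=2\omega$ therefore involves the weights of only one of $U$ and $U'$. Each of the two contributes at most two inner weights, of multiplicity $1$.

In every case we are in situation (3) of Theorem \ref{excluded}. Hence Case 2 does not occur.
\medskip

\noindent\emph{Case 3: $m=g\in\{3,5\}$.} The radical of the symplectic form on $U$ is a submodule, and it is nonzero because $m$ is odd. So $U$ is Lagrangian and $V\cong U\oplus(U^*\otimes\nu)$. By Lemma \ref{list}, the group $G$ acts on $U$ through $\G_m\times\SO(U)$. Let $\chi:G\to\G_m$ be the first component of this action, and let $\Theta$ be the set of weights of the second. Then
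\[
\Omega=(\chi+\Theta)\cup(\nu-\chi+\Theta).
\]
The set $\Theta$ lies in the span of the roots, which contains no nonzero character of $G$. So Theorem \ref{excluded}(2) forces $2\chi=\nu$, and hence $V\cong U\oplus U$. Now Theorem \ref{excluded}(1) shows that $U$ is not $S^4$. Therefore the derived group of $G$ is $\SO(U)$. Finally $\chi\ne0$, since $\nu(t)=q$, and so $G=\G_m\times\SO(U)$.
\end{proof}

\begin{proposition}\label{quaternion}
Assume that $g\in\{3,5\}$, that $V\cong U\oplus U$, and that $G=\G_m\times\SO(U)$. Then $D\cong B_{p,\infty}$, $g=5$, and $A$ has $p$-rank $4$.
\end{proposition}

\begin{proof}
By Theorem \ref{isogeny} we have $D\otimes\Qb_\ell\cong M_2(\Qb_\ell)$, so $D$ is a quaternion algebra over $\Q$. All weights have multiplicity $2$. Let $\chi$ be the projection $G\to\G_m$. Then $r(\chi)=g$, and $r=1$ at the other weights. By Remark \ref{action}, the eigenvalue $\chi(t)$ is a rational integer.

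Let $\pi$ be the Frobenius endomorphism of $A_x$. The reduced identity component $E_0$ of $\ker(\pi-\chi(t))$ is an elliptic curve, stable under $\End(A_x)$. Its Frobenius endomorphism is an integer, so $\End(E_0)\otimes\Q\cong B_{p,\infty}$ by \cite{T66}. Specialization and restriction to $E_0$ give a unital homomorphism $D\to B_{p,\infty}$, which must be an isomorphism.

In particular $D\otimes\Q_p$ is a division algebra of dimension $4$. It acts on the rational \'etale $p$-adic Tate modules of $A$ and of $A_x$. So the $p$-ranks $f$ of $A$ and $f_x$ of $A_x$ are divisible by $4$. Moreover $f_x\le f\le g$.

If $g=3$, then Proposition \ref{pair} applies to the two weights other than $\chi$. Their slopes are $0$ and $1$, while $\chi$ has slope $\frac12$. So $f_x=2$, a contradiction. Hence $g=5$.

It remains to exclude $f_x=0$. By Lemma \ref{slopes}(2), we can choose $\iota$ such that the slopes are not all $\frac12$. Let $s>\frac12$ be the largest slope. If $f_x=0$, then $s<1$. The multiplicity $\mu$ of $s$ is $2$ or $4$, and $\mu s\in\Z$. So $\mu=4$ and $s=\frac34$. The part of slope $\frac34$ of the isocrystal of $A_x$ over $\overline{\F}_p$ is then simple, and its endomorphism algebra $C$ is a central division algebra of dimension $16$ over $\Q_p$. Its class in the Brauer group has order $4$. But $C$ contains $D\otimes\Q_p$, so by the double centralizer theorem it is a tensor product of two quaternion algebras. Its class then has order at most $2$, a contradiction.
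\end{proof}

\begin{theorem}\label{main}
Let $A$ be an abelian variety of dimension $g\le5$ over a finitely generated field of characteristic $p>0$, and let $\ell\ne p$ be a prime. The following conditions are equivalent.
\begin{itemize}
\item[(1)] Conjecture \ref{conj} fails for $A$ and $\ell$.
\item[(2)] We have $g=5$, and $D$ is a quaternion algebra over $\Q$.
\item[(3)] We have $g=5$, $G\cong\G_m\times\SO_5$, and $V$ is the sum of two copies of the standard representation.
\end{itemize}
If they hold, then $A$ is geometrically simple, $D\cong B_{p,\infty}$, and $A$ has $p$-rank $4$.
\end{theorem}

\begin{proof}
All the assertions are unaffected by enlarging the base field. Assume (1). By Remark \ref{reduction}, some simple isogeny factor of $A_{\overline K}$ has a Tate module which is not minuscule. By Propositions \ref{orthogonal} and \ref{quaternion}, this factor has dimension $5$. So $A$ is geometrically simple, and the same propositions give (3) and the last assertion. Condition (3) implies (2) by Theorem \ref{isogeny}.

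Assume (2). By Theorem \ref{isogeny}, we have $V\cong U\oplus U$ with $U$ irreducible of dimension $5$. Since $5$ is prime, $\fg$ acts on $U$ through one simple factor. Since $V\cong V^*\otimes\nu$, the $\fg$-module $U$ is self-dual. Its dimension is odd, so it has the weight zero as well as nonzero weights. Hence it is not minuscule, which gives (1).
\end{proof}

\begin{corollary}
For an abelian fivefold in characteristic $p$, the validity of Conjecture \ref{conj} does not depend on $\ell$. The conjecture holds if $D$ is commutative, and it holds if the $p$-rank is different from $4$.
\end{corollary}

\section{Abelian fivefolds with quaternion multiplication}

We now show that condition (2) of Theorem \ref{main} can be satisfied. Following Oort and van der Put \cite{OP}, we use a degeneration whose abelian part is a supersingular elliptic curve. We phrase the construction in the language of \cite{FC}.

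Let $R$ be a complete discrete valuation ring with algebraically closed residue field, and let $L$ be its fraction field.

\begin{definition}
A \emph{degeneration datum} over $R$ consists of an abelian scheme $\cB$ over $R$ with Poincar\'e biextension $\cP$, free abelian groups $X$ and $Y$ of the same finite rank, homomorphisms $c:X\to\cB^\vee(R)$ and $c':Y\to\cB(R)$, and a trivialization $\tau$ over $L$ of the biextension $(c'\times c)^*\cP^{-1}$ of $Y\times X$.

The datum is \emph{polarizable} if there are a polarization $\lambda$ of $\cB$ and an injective homomorphism $\phi:Y\to X$ such that $\lambda c'=c\phi$, the trivialization $\tau(y,\phi y')$ is symmetric in $y,y'$, and $\tau(y,\phi y)$ has positive valuation for all $y\ne0$.

An \emph{endomorphism} of the datum is a triple $(f,f_Y,f_X)$ of endomorphisms of $\cB$, $Y$, $X$ such that
\begin{equation}\label{endomorphism}
c'f_Y=fc',\qquad cf_X=f^\vee c,\qquad \tau(f_Yy,z)=\tau(y,f_Xz)
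\end{equation}
for $y\in Y$ and $z\in X$. The last equality uses the canonical isomorphism $(f\times1)^*\cP\cong(1\times f^\vee)^*\cP$.
\end{definition}

\begin{remark}\label{one-motive}
The map $c$ defines an extension $\widetilde G$ of $\cB$ by the torus with character group $X$. Trivializations $\tau$ correspond bijectively to homomorphisms $Y\to\widetilde G(L)$ lifting $c'$. Endomorphisms of the datum are then the endomorphisms of the $1$-motive $[Y\to\widetilde G_L]$. See \cite[\S 10.2]{D}.
\end{remark}

\begin{theorem}[Raynaud, Mumford, Faltings--Chai {\cite[III, \S 7]{FC}}]\label{uniformization}
A polarizable degeneration datum determines an abelian variety over $L$, of dimension $\dim\cB_L+\operatorname{rank}X$, whose endomorphism ring is that of the datum. This construction is compatible with finite extensions of $L$.
\end{theorem}

\begin{proposition}[cf.\ Oort--van der Put \cite{OP}]\label{construction}
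For every prime $p$, there is an abelian fivefold over a finite extension of $\overline{\F}_p((\varpi))$ whose geometric endomorphism ring is a maximal order of $B_{p,\infty}$.
\end{proposition}

\begin{proof}
Let $E$ be a supersingular elliptic curve over $\overline{\F}_p$ and put $\cO:=\End(E)$, a maximal order of $B_{p,\infty}$. Identify $E$ with its dual through its principal polarization. The dual of $a\in\cO$ is then its conjugate $\bar a$. Put $R:=\overline{\F}_p[[\varpi]]$ and $\cB:=E_R$, and choose a nonconstant point $P\in E(R)$. For $a\ne0$ the kernel of $a$ is finite over $\overline{\F}_p$, so $aP\ne0$. Put
\[
X=Y:=\cO,\qquad c(y)=c'(y):=yP .
\]
The maps $c$ and $c'$ are injective.

For $a\in\cO$, the triple $(a,\ y\mapsto ay,\ z\mapsto\bar az)$ satisfies the first two conditions of \eqref{endomorphism}. Let $\mathcal T$ be the set of trivializations $\tau$ for which the third also holds, for all $a$. The second condition makes $\cO$ act on $\widetilde G$, and by Remark \ref{one-motive} the set $\mathcal T$ corresponds to the set of $\cO$-linear lifts $Y\to\widetilde G(L)$ of $c'$. It is nonempty, because $Y$ is a free $\cO$-module and $\widetilde G(L)\to E(L)$ is surjective. It is a torsor under $\Hom(\cO,L^\times)$, acting by
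\[
(u\tau)(y,z):=u(\bar yz)\,\tau(y,z).
\]

Using the symmetry of $\cP$, define $\tau^*(y,z):=\tau(z,y)$. For $\tau\in\mathcal T$ we have
\[
\tau^*(ay,z)=\tau(z,ay)=\tau(\bar az,y)=\tau^*(y,\bar az).
\]
The identifications used here are compatible, since a rigidified line bundle on $E\times E$ has no nontrivial automorphism. So $\tau\mapsto\tau^*$ is an involution of $\mathcal T$. It satisfies $(u\tau)^*=u^*\tau^*$, where $u^*(a):=u(\bar a)$.

Choose $\tau_0\in\mathcal T$ and write $\tau_0^*=u_0\tau_0$. Then $u_0u_0^*=1$. After replacing $L$ by a finite extension, and $R$ by its valuation ring, we have $u_0=w^2$ for some $w\in\Hom(\cO,L^\times)$. For an integer $n$, put
\[
\tau:=\varpi^{\,n\Trd}\,w\,\tau_0,
\]
where $\Trd$ is the reduced trace. Then $\tau^*=ww^*\tau$ and $(ww^*)^2=1$. Hence $\tau(y,2y')=\tau(y,y')^2$ is symmetric. The valuation of $\tau(y,2y)$, normalized so that $\varpi$ has valuation $1$, is the sum of $4n\Nrd(y)$ and a quadratic form independent of $n$. For large $n$ it is positive definite. The datum is then polarizable, with $\lambda=2$ and $\phi=2$.

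Over any finite extension of $L$, an endomorphism $(f,f_Y,f_X)$ of this datum has $f\in\cO$, and $f$ determines $f_Y$ and $f_X$ because $c'$ and $c$ are injective. Conversely every $f\in\cO$ occurs, since $\tau\in\mathcal T$. So the endomorphism ring of the datum is $\cO$. Theorem \ref{uniformization} gives the required abelian variety, of dimension $1+4$.
\end{proof}

\begin{theorem}\label{existence}
For every prime $p$, there are a global field $K$ of characteristic $p$ and an abelian fivefold over $K$ for which Conjecture \ref{conj} fails at every prime $\ell\ne p$.
\end{theorem}

\begin{proof}
The fivefold of Proposition \ref{construction} descends to a fivefold $A_1$ over a finitely generated field $K_1$. Fix $\ell\ne p$ and let $\Gamma$ be the image of the $\ell$-adic representation of $A_1$. By Theorem \ref{main}, the group $\Gamma$ is not commutative, so $K_1$ is infinite. Choose a separating transcendence basis $z_0,\dots,z_n$ of $K_1$ over $\F_p$, and put $F:=\F_p(z_0)$. If $n=0$, we are done.

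Otherwise we use Serre's specialization argument \cite[\S 10.6]{Se97}. Choose a nonempty open subset $W\subset\mathbb A^n_F$ and a connected finite \'etale cover $W_1\to W$, with function field $K_1$, over which $A_1$ extends to an abelian scheme. The Frattini subgroup $\Phi$ of the compact $\ell$-adic Lie group $\Gamma$ is open. Let $W_2\to W_1$ be the connected Galois cover with group $\Gamma/\Phi$. The field $F$ is Hilbertian \cite[Chapter 13]{FJ}, so the fiber of $W_2$ over some point of $W(F)$ is connected. The fiber of $W_1$ over this point is the spectrum of a global field $K$, whose absolute Galois group surjects onto $\Gamma/\Phi$, hence onto $\Gamma$.

The specialization of $A_1$ to $K$ therefore has the same monodromy group as $A_1$, and so satisfies condition (3) of Theorem \ref{main} for our $\ell$. It then satisfies condition (2), which does not involve $\ell$.
\end{proof}

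\begin{corollary}\label{sharp}
Let $p$ be a prime. Conjecture \ref{conj} holds for all abelian varieties of dimension $g$ over finitely generated fields of characteristic $p$ if and only if $g\le4$. For every $g\ge5$, there is a counterexample of dimension $g$ and $p$-rank $g-1$ over a global field of characteristic $p$.
\end{corollary}

\begin{proof}
For $g\le4$, apply Theorem \ref{main} or \cite{BJ}. For $g\ge5$, take the product of the fivefold of Theorem \ref{existence} with $g-5$ ordinary elliptic curves, and apply Remark \ref{reduction} and Theorem \ref{main}.
\end{proof}

\begin{remark}
Broe and Jiang \cite[\S 1.1]{BJ} formulate a weak Mumford--Tate conjecture for an abelian variety in characteristic $p$, in terms of its lifts to characteristic zero, and they note that it implies Conjecture \ref{conj}. Hence it fails for the fivefolds of Theorem \ref{existence}.
\end{remark}

\end{document}
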